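\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathop{\mathbf{Pr}}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\maj}{maj}
\newcommand{\Tcons}{T_{\mathrm{cons}}}
\newcommand{\bd}{{\boldsymbol\delta}}

\title{A Short Proof of the Phase Transitions of Best-of-Two\\ and Best-of-Three on Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Best-of-two} and the \emph{Best-of-three}, every vertex of a graph repeatedly replaces its binary opinion by the majority of three votes.
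Shimizu and Shiraga (2019) analyzed these processes on the stochastic block model $G(2n,p,q)$ with $p=\omega(\log n/n)$ and constant $r=q/p$.
They found a threshold $r^*$, equal to $\sqrt5-2$ and $1/7$ respectively.
Above it, every configuration with linear bias leads to consensus in $O(\log\log n+\log n/\log(np))$ steps, and for constant $p$ every configuration does so in $O(\log n)$ steps.
Below it, consensus can take exponential time.

We give a short proof of all these statements, for both processes at once.
The threshold is read off from two numbers, the factors by which the mean-field map stretches its two coordinates at one point.
The proof needs no classification of fixed points, no theory of competitive dynamical systems, no polynomial concentration and no eigenvalue estimate.
It quotes only classical inequalities for sums of independent random variables.
\end{abstract}

\section{Introduction}
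A \emph{voting process} is a rule by which the vertices of a graph revise their opinions after looking at a few neighbors.
We consider two opinions and synchronous steps.
In the \emph{Best-of-three}, each vertex draws three neighbors uniformly at random with replacement and takes their majority opinion.
In the \emph{Best-of-two}, it draws two neighbors and uses its own opinion as the third vote.
All draws are independent.
The \emph{consensus time} $\Tcons(A)$ is the first time at which all vertices agree, when $A$ is the initial set of supporters of the first opinion.

\subsection{Previous work}
Doerr et al.~\cite{DGMSS11} proved an $O(\log n)$ bound for the Best-of-two on the complete graph.
Cooper et al.~\cite{CER14,CERRS15} obtained the same bound on expanders, given a sufficient initial bias.
Cruciani, Natale and Scornavacca~\cite{CNS19} showed that two weakly linked regular communities can disagree for a long time.

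Shimizu and Shiraga~\cite{SS19} located the boundary between these behaviors on the stochastic block model.
Their theorems are the subject of this paper, and theirs is the only earlier proof that we know.\footnote{Theorem numbers and comparisons refer to the arXiv version of~\cite{SS19}.}
They later gave a spectral analysis of a large class of voting rules on expanders~\cite{SS20}.
It covers the case $q=p$, but it assumes a small second eigenvalue and does not give the thresholds.

\subsection{Our results}
\begin{definition}[Stochastic block model]
Let $V$ be the union of two disjoint $n$-element sets $V_1,V_2$, and let $0\le q\le p\le1$.
In the random graph $G(2n,p,q)$ on $V$, edges appear independently, with probability $p$ inside each $V_i$ and with probability $q$ between $V_1$ and $V_2$.
\end{definition}

Throughout, $p=\omega(\log n/n)$, the ratio $r:=q/p\in[0,1]$ is a constant, and $n$ is sufficiently large.
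The initial configuration may depend on the graph.
Put
\[
r^*:=1/7\ \text{ for the Best-of-three},\qquad r^*:=\sqrt5-2\ \text{ for the Best-of-two}.
\]
Our contribution is a new proof of the following two theorems.
They contain Theorems~1.2--1.5 of~\cite{SS19}, with some constants made explicit.

\paragraph*{Result I: phase transition.}
The first theorem concerns configurations with linear bias.

\begin{theorem}[Phase transition]\label{thm:phase}
For either process, $G(2n,p,q)$ has the following properties with probability $1-O(1/n)$.
\begin{enumerate}[label=(\roman*)]
\item Let $r>r^*$. For every constant $\kappa>0$ there is $C=C(r,\kappa)$ such that every $A\subseteq V$ with $\bigl||A|-|V\setminus A|\bigr|\ge2\kappa n$ satisfies
\[
\Pr\left[\Tcons(A)\le\log_2\log_2n+\frac{14\log n}{\log(np)}+C\right]\ge1-O(1/n).
\]
\item Let $r<r^*$. There are $C=C(r)>0$ and $A\subseteq V$ with $\bigl||A|-|V\setminus A|\bigr|=\Omega(n)$ such that
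\[
\Pr\left[\Tcons(A)\ge e^{Cn}\right]\ge1-4e^{-Cn}.
\]
\end{enumerate}
\end{theorem}

\paragraph*{Result II: worst-case analysis.}
On dense graphs no bias is needed.

\begin{theorem}[Worst-case consensus time]\label{thm:worst}
Consider either process, and let $p,q$ be positive constants with $r>r^*$.
There is $C=C(p,q)$ such that, with probability $1-O(1/n)$, the graph $G(2n,p,q)$ satisfies
\[
\Pr\left[\Tcons(A)\le C\log n\right]\ge1-O(1/n)\qquad\text{for every }A\subseteq V.
\]
\end{theorem}

\subsection{Strategy}
\paragraph*{Known techniques and our technical contribution.}
We keep the starting point of~\cite{SS19}.
A configuration is summarized by the disagreement $x$ between the communities and the overall bias $y$, and one step is approximated by a map $T$ of the plane.
We replace each of the three long parts of the original proof.

\begin{enumerate}
\item \emph{The map.}
In~\cite{SS19}, the fixed points of $T$ and their Jacobian matrices are computed for each process, in five parameter ranges.
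Convergence of orbits is deduced from a theorem on competitive systems~\cite{HS05}.
We instead compare $T$ with its value at a single point $(\theta,0)$, which does not depend on $r$, and follow the ratio $|x/y|$.
This is the main new idea.

\item \emph{The graph.}
In~\cite{SS19}, the approximation is proved by counting stars with the Janson and Kim--Vu inequalities.
Since the update rule is Lipschitz, counting edges is enough.
We use two standard union bounds and prove both.
One is a cut norm estimate, as in Gu\'edon and Vershynin~\cite[Section~4]{GV16}; see Keliger~\cite{Kel21} for mean-field approximation from such estimates.
The other says that small sets are sparse, a type of property already used for voting in~\cite{CER14}.
The spectral method of~\cite{CERRS15,SS20} would instead require an eigenvalue bound for sparse random graphs, which is harder to prove than either.

\item \emph{Symmetry breaking.}
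In~\cite{SS19}, the process is followed in an eigenbasis at each unstable fixed point, using a lemma of~\cite{CGGNPS18}, and the eigenvalue $1$ needs a separate argument.
We use one potential, a truncation of $1/|y|$, on a whole strip.
Potential functions were used for symmetry breaking by Schoenebeck and Yu~\cite{SY18}.
On the complete graph, d'Amore et al.~\cite{DRSSV26} treat the creation and the growth of a bias by a single potential estimate, as we do here.
\end{enumerate}

\paragraph*{High-level proof sketch.}
The map has the form $T(x,y)=(xX,yY)$, where the factors $X,Y\ge0$ are nonincreasing in $x^2$ and $y^2$.
At $(\theta,0)$, both factors cross $1$ when $r=r^*$, in opposite directions.

If $r<r^*$, then $Y<1<X$ at this point.
A thin region $\{x\ge\theta,\ |y|\le\kappa\}$ is then mapped into itself with room to spare, and it traps the process.

If $r>r^*$, then $X<1<Y$ at this point.
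Every orbit then enters the strip $|x|\le\theta$, where $X<Y$.
So $|x/y|$ decays geometrically, which drives $x$ to $0$ and $|y|$ towards $1$.
In the same strip a small bias grows by a constant factor per step, which is what symmetry breaking requires.

\subsection{Related work}
Schoenebeck and Yu~\cite{SY20} proved a dichotomy between fast and exponentially slow consensus for asynchronous majority-like rules on a weighted complete graph with two communities.
They use a general theory of escape from saddle points.
The papers~\cite{WWZ22,DJW26} study majority dynamics on block models whose edges are resampled according to the current opinions; here the graph is fixed.

\paragraph*{Organization.}
Section~\ref{sec:process} fixes notation, and Section~\ref{sec:good} states what we need from the graph.
Section~\ref{sec:system} introduces $T$ and states four propositions, from which Section~\ref{sec:derive} obtains the theorems.
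The remaining proofs are in Sections~\ref{sec:goodproof} and~\ref{sec:dynproof}.
Appendix~\ref{sec:tools} lists the probabilistic tools.

\section{Best-of-two and Best-of-three voting processes}\label{sec:process}
Encode a configuration by $\sigma\in\{-1,1\}^V$, with $\sigma_v=1$ exactly when $v\in A$.
A prime denotes a value after one step.
Probabilities and moments of primed quantities are conditional on $\sigma$.
Write $N(v)$ for the neighborhood of $v$, and let
\[
\deg_S(v):=|N(v)\cap S|,\qquad h_v:=\frac1{\deg(v)}\sum_{j\in N(v)}\sigma_j.
\]
The majority of three signs is given by the polynomial
\[
\maj(s_1,s_2,s_3):=\tfrac12(s_1+s_2+s_3-s_1s_2s_3).
\]
It is affine in each variable.
On $[-1,1]^3$ its values lie in $[-1,1]$ and its partial derivatives lie in $[0,1]$.
The new opinions $\sigma'_v$ are independent, and
\begin{equation}\label{eq:rule}
\E[\sigma'_v]=\begin{cases}\maj(h_v,h_v,h_v)&\text{for the Best-of-three},\\ \maj(h_v,h_v,\sigma_v)&\text{for the Best-of-two}.\end{cases}
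\end{equation}

As in~\cite{SS19}, define $\bd=(x,y)$ by
\[
x:=\frac1{2n}\Bigl(\sum_{v\in V_1}\sigma_v-\sum_{v\in V_2}\sigma_v\Bigr),\qquad
y:=\frac1{2n}\sum_{v\in V}\sigma_v=\frac{|A|-|V\setminus A|}{2n}.
\]
The average opinions in $V_1$ and $V_2$ are $y+x$ and $y-x$.
Hence $\bd$ lies in $\Delta:=\{(x,y):|x|+|y|\le1\}$, and consensus means $\bd=(0,\pm1)$.

\section{Concentration result for the stochastic block model}\label{sec:good}
Let
\[
d:=n(p+q),\qquad \eta:=d^{-1/3},\qquad u:=\frac{1-r}{1+r}=\frac{p-q}{p+q}.
\]
Thus $np\le d\le2n$ and $\eta=o(1)$.
If every vertex had exactly the fraction $p/(p+q)$ of its neighbors in its own community, with representative opinions on both sides, then $h_v$ would equal
\[
\bar h_v:=\begin{cases}y+ux&\text{if }v\in V_1,\\ y-ux&\text{if }v\in V_2.\end{cases}
\]

\begin{definition}[Good graph]
A graph on $V$ is \emph{good} if the following hold.
\begin{enumerate}[label={\rm(G\arabic*)}]
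\item\label{G1} All degrees lie in $[d/2,2d]$.
\item\label{G2} Every configuration satisfies $\sum_{v\in V}|h_v-\bar h_v|\le18n/\sqrt d$.
\item\label{G3} All $S,U\subseteq V$ with $|S|=|U|\le2\eta n$ satisfy $\sum_{v\in U}\deg_S(v)\le2d^{5/6}|S|$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:good}
$G(2n,p,q)$ is good with probability $1-O(1/n)$.
\end{theorem}

The proof is in Section~\ref{sec:goodproof}.
Everywhere else we work on a fixed good graph.

\section{Induced dynamical system}\label{sec:system}
To treat both processes together, put $w:=u$ for the Best-of-three and $w:=1$ for the Best-of-two.
The elementary symmetric polynomials of $u,u,w\in[0,1]$ are
\[
a:=2u+w,\qquad b:=u^2+2uw,\qquad c:=u^2w.
\]
Termwise comparison gives $0\le3c\le b\le a\le3$.
Define $T=(T_1,T_2)$ by
\begin{equation}\label{eq:T}
T(x,y):=(xX,\,yY),\qquad X:=\frac{a(1-y^2)-cx^2}2,\qquad Y:=\frac{3-y^2-bx^2}2.
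\end{equation}
Expanding the product in $\maj$ shows that
\begin{equation}\label{eq:expand}
T_2(x,y)\pm T_1(x,y)=\maj(y\pm ux,\ y\pm ux,\ y\pm wx).
\end{equation}
In particular $T(\Delta)\subseteq\Delta$.
On $\Delta$ we have $x^2\le1-y^2$, and therefore
\begin{equation}\label{eq:signs}
X\ge0,\qquad y^2\le Y\le3/2.
\end{equation}

\begin{lemma}[One-step approximation]\label{lem:step}
For every configuration and every $\xi\ge\eta$,
\[
\|\E[\bd']-T(\bd)\|_\infty\le27/\sqrt d,\qquad
\Pr\bigl[\|\bd'-T(\bd)\|_\infty>\xi\bigr]\le4e^{-n\xi^2/4}.
\]
\end{lemma}
\begin{proof}
Replacing $h_v$ by $\bar h_v$ changes \eqref{eq:rule} by at most $3|h_v-\bar h_v|$.
By \ref{G2}, this changes each coordinate of $\E[\bd']$ by at most $27/\sqrt d$.
Since $\maj$ is affine in its last variable, the new averages over $V_1$ and $V_2$ are the two values in \eqref{eq:expand}.
This proves the first bound.
Each coordinate of $\bd'$ is a sum of $2n$ independent terms with values $\pm1/(2n)$, and $27/\sqrt d\le\xi/2$.
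So Hoeffding's inequality with deviation $\xi/2$ gives the second.
\end{proof}

Call a step \emph{typical} if $\|\bd'-T(\bd)\|_\infty\le\eta$.
Since $n\eta^2\ge n^{1/3}/2$, a union bound shows that, from any configuration,
\begin{equation}\label{eq:typical}
\Pr[\text{the first $n$ steps are all typical}]\ge1-O(1/n).
\end{equation}

We now identify the threshold.
Define $\theta\in(0,4/5)$ by $\theta^2:=16/27$ for the Best-of-three and $\theta^2:=(\sqrt5-1)/2$ for the Best-of-two.
The values of $X$ and $Y$ at $(\theta,0)$ are
\[
\mu:=\frac{a-c\theta^2}2,\qquad\lambda:=\frac{3-b\theta^2}2.
\]

\begin{lemma}[Threshold]\label{lem:threshold}
If $r>r^*$, then $\mu<1<\lambda$. If $r<r^*$, then $\lambda<1<\mu$.
\end{lemma}
\begin{proof}
Both partial derivatives of $2\mu=2u+w-u^2w\theta^2$ are positive for $u,w\in[0,1]$.
So in either process $\mu$ is strictly increasing in $u$.
Also $\lambda$ is strictly decreasing in $u$, and $u$ is strictly decreasing in $r$.
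It remains to check that $\mu=\lambda=1$ at $r=r^*$.

For the Best-of-three, $u=3/4$ and $(a,b,c)=(9/4,\,27/16,\,27/64)$.
For the Best-of-two, $u=\theta^2$ and $u^2=1-u$, so $(a,b,c)=(2u+1,\,1+u,\,1-u)$.
In both cases $b\theta^2=1$ and $c\theta^2=a-2$.
\end{proof}

The next four propositions are proved in Section~\ref{sec:dynproof}.
They use the value of $r^*$ only through Lemma~\ref{lem:threshold}.

\begin{proposition}[Trap]\label{prop:trap}
Let $r<r^*$.
There are constants $\kappa\in(0,1/10]$ and $\xi>0$ such that the set $R:=\{(x,y)\in\Delta:x\ge\theta,\ |y|\le\kappa\}$ satisfies $\Pr[\bd'\notin R]\le4e^{-n\xi^2/4}$ whenever $\bd\in R$.
\end{proposition}

\begin{proposition}[Growth of a linear bias]\label{prop:grow}
Let $r>r^*$ and let $\kappa>0$ be a constant.
There is $t_0=t_0(r,\kappa)$ such that, from any configuration with $|y|\ge\kappa$, the process reaches $|y|\ge11/12$ within $t_0$ steps with probability $1-O(1/n)$.
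\end{proposition}

\begin{proposition}[Extinction of a small minority]\label{prop:end}
From any configuration with $|y|\ge11/12$, the process reaches consensus within $\lceil\log_2\log_2n\rceil+\lceil14\log n/\log d\rceil$ steps with probability $1-O(1/n)$.
\end{proposition}

\begin{proposition}[Symmetry breaking]\label{prop:break}
Let $r>r^*$ and let $p$ be a constant.
There is a constant $\kappa>0$ such that, from any configuration, the process reaches $|y|\ge\kappa$ within $O(\log n)$ steps with probability $1-O(1/n)$.
\end{proposition}

\section{Derivation of Theorems~\ref{thm:phase} and~\ref{thm:worst}}\label{sec:derive}
By Theorem~\ref{thm:good}, we may assume that the graph is good.

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
For (i), apply Propositions~\ref{prop:grow} and~\ref{prop:end} in turn, using the strong Markov property and $d\ge np$.

For (ii), take $\kappa,\xi,R$ from Proposition~\ref{prop:trap}.
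Let $A$ consist of $V_1$ and $k:=\lfloor\kappa n\rfloor$ vertices of $V_2$.
Then $|A|-|V\setminus A|=2k=\Omega(n)$ and $\bd=(1-k/n,\,k/n)\in R$.
Put $C:=\xi^2/8$.
By a union bound, the process leaves $R$ within $e^{Cn}$ steps with probability at most $4e^{-Cn}$.
Neither consensus point lies in $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
Apply Propositions~\ref{prop:break}, \ref{prop:grow} and~\ref{prop:end} in turn.
\end{proof}

\section{Proof of the goodness of the stochastic block model (Theorem~\ref{thm:good})}\label{sec:goodproof}

\paragraph*{Property \ref{G1}.}
Each degree has mean $d-p$ and variance at most $d$.
By Bernstein's inequality it lies outside $[d/2,2d]$ with probability $e^{-\Omega(d)}=n^{-\omega(1)}$.
Take a union bound over the vertices.

\paragraph*{Property \ref{G2}.}
Let $M$ be the adjacency matrix and $\bar M:=\E[M]+pI$.
For fixed $\sigma,\tau\in\{-1,1\}^V$,
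\[
\tau^\top(M-\E[M])\sigma=\sum_{\{i,j\}}(\tau_i\sigma_j+\tau_j\sigma_i)(M_{ij}-\E[M_{ij}]).
\]
The terms are independent, centered and at most $2$ in absolute value, and their total variance is at most $4nd$.
By Bernstein's inequality, the sum exceeds $8n\sqrt d$ with probability at most $e^{-(8-o(1))n}$.
There are $16^n<e^{3n}$ pairs $(\sigma,\tau)$.
Maximizing over $\tau$, we find that with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:cut}
\|(M-\bar M)\sigma\|_1\le8n\sqrt d+2np\le9n\sqrt d\qquad\text{for all }\sigma\in\{-1,1\}^V.
\end{equation}
Now $(M\sigma)_v=\deg(v)h_v$ and $(\bar M\sigma)_v=d\,\bar h_v$.
Writing $\mathbf1$ for the all-ones vector, we get
\[
d\,(h_v-\bar h_v)=\bigl((M-\bar M)\sigma\bigr)_v-h_v\bigl((M-\bar M)\mathbf1\bigr)_v.
\]
Since $|h_v|\le1$, applying \eqref{eq:cut} to $\sigma$ and to $\mathbf1$ gives \ref{G2}.

\paragraph*{Property \ref{G3}.}
Fix $S,U$ of size $s\ge1$, where $\alpha:=s/(2n)\le\eta$.
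The number of edges with one end in $S$ and the other in $U$ has mean at most $ps^2\le2ds\alpha$.
Each such edge contributes at most $2$ to $\sum_{v\in U}\deg_S(v)$, so a violation requires at least $k:=sd^{5/6}$ of them.
We have $d^{1/6}\le\alpha^{-1/2}$ and $\alpha=o(1)$.
By the Chernoff bound, a violation therefore has probability at most
\[
(2ed^{1/6}\alpha)^k\le(2e\sqrt\alpha)^k\le\alpha^{k/3}\le\alpha^{5s}.
\]
There are at most $(e/\alpha)^{2s}\le\alpha^{-3s}$ pairs $(S,U)$ of size $s$.
Since $\alpha^{2s}\le\alpha2^{-s}$, property \ref{G3} fails with probability at most $\sum_{s\ge1}s2^{-s}/(2n)=1/n$. \qed

\section{Proofs of the results on the dynamics}\label{sec:dynproof}
The function $g(s):=s(a-cs^2)/2$ is nondecreasing on $[0,1]$ because $a\ge3c$.
Moreover $g(\theta)=\mu\theta$, and $g(s)\le\mu s$ for $s\ge\theta$.
Since $T_1(x,y)=g(x)-axy^2/2$ and $X\ge0$, every point of $\Delta$ satisfies
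\begin{align}
|T_1(x,y)|&\le g(|x|)\le\mu\max\{|x|,\theta\},\label{eq:upper}\\
T_1(x,y)&\ge\mu\theta-\tfrac32y^2\qquad\text{if }x\ge\theta.\label{eq:lower}
\end{align}

\subsection{Proof of the trap result (Proposition~\ref{prop:trap})}
Here $\lambda<1<\mu$.
Choose $\kappa\in(0,1/10]$ so small that
\[
\xi:=\min\bigl\{(\mu-1)\theta-\tfrac32\kappa^2,\ (1-\lambda)\kappa\bigr\}>0.
\]
On $R$ we have $T_1\ge\theta+\xi$ by \eqref{eq:lower}.
We also have $0\le Y\le\lambda$ there, so $|T_2|\le\lambda\kappa\le\kappa-\xi$.
Leaving $R$ thus requires $\|\bd'-T(\bd)\|_\infty>\xi$, and Lemma~\ref{lem:step} applies. \qed

\subsection{Proof of the growth result (Proposition~\ref{prop:grow})}
Here $\mu<1<\lambda$.
We first show that every orbit $(x_t,y_t):=T^t(x_0,y_0)$ in $\Delta$ with $y_0\ne0$ reaches $|y_t|>0.95$.
By \eqref{eq:signs}, $y_t$ is never zero.
By \eqref{eq:upper}, $|x_t|\le\theta$ for all large $t$.
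For $|x|\le\theta$, consider
\[
Y-X=\tfrac12\bigl(3-a-(b-c)x^2+(a-1)y^2\bigr)
\]
as an affine function of $y^2\in[0,1]$.
At $y^2=0$ it is at least $\lambda-\mu$, because $b\ge c$.
At $y^2=1$ it is at least $1/2$, because $\lambda>1$ means $b\theta^2<1$.
Hence $Y-X\ge\nu:=\min\{\lambda-\mu,1/2\}$, and \eqref{eq:signs} gives
\[
\left|\frac{x_{t+1}}{y_{t+1}}\right|=\frac XY\left|\frac{x_t}{y_t}\right|\le\Bigl(1-\frac{2\nu}3\Bigr)\left|\frac{x_t}{y_t}\right|\qquad\text{for all large }t.
\]
So $|x_t|\le|x_t/y_t|\to0$.
If $|y_t|\le0.95$ for all $t$, then $\liminf_t|y_{t+1}/y_t|\ge(3-0.95^2)/2>1$, which is impossible for a bounded sequence.
This proves the claim about orbits.

For each $t$, the starting points with $|y_t|>0.95$ form a relatively open subset of $\Delta$.
These subsets cover the compact set $\Delta\cap\{|y|\ge\kappa\}$, so those with $t\le t_0$ cover it for some $t_0=t_0(r,\kappa)$.
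The polynomial map $T$ has a Lipschitz constant $K$ on $\Delta$.
During $t_0$ typical steps, the process stays within $(1+K+\dots+K^{t_0-1})\eta=o(1)$ of the orbit of its starting point.
As $0.95>11/12$, the proposition follows from \eqref{eq:typical}. \qed

\subsection{Proof of the extinction result (Proposition~\ref{prop:end})}
Let $\varepsilon:=1-|y|$, so that the minority has $\varepsilon n$ vertices.
Initially $\varepsilon\le1/12$.

\paragraph*{Phase I: down to $2\eta n$ vertices.}
Since $|x|\le\varepsilon$,
\[
1-|T_2(x,y)|=\tfrac12(2+|y|)\varepsilon^2+\tfrac12b|y|x^2\le3\varepsilon^2.
\]
A typical step therefore gives $\varepsilon'\le3\varepsilon^2+\eta\le\max\{6\varepsilon^2,2\eta\}$.
By induction, $6\varepsilon\le\max\{2^{-2^t},12\eta\}$ after $t$ typical steps.
By \eqref{eq:typical}, with probability $1-O(1/n)$ the minority has at most $2\eta n$ vertices at all times from $\lceil\log_2\log_2n\rceil$ to $n$.

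\paragraph*{Phase II: down to zero.}
Let the minority $S$ have size $s\in[1,2\eta n]$, and put $\pi_v:=\deg_S(v)/\deg(v)$.
Let $U$ consist of $s$ vertices with the largest values of $\pi_v$.
By \ref{G1} and \ref{G3},
\[
\sum_{v\in V}\pi_v\le4s,\qquad\sum_{v\in S}\pi_v\le\sum_{v\in U}\pi_v\le4d^{-1/6}s.
\]
In particular $\pi_v\le4d^{-1/6}$ outside $U$, so
\[
\sum_{v\in V}\pi_v^2\le\sum_{v\in U}\pi_v+4d^{-1/6}\sum_{v\notin U}\pi_v\le20d^{-1/6}s.
\]
In either process, $v$ can hold the opinion of $S$ after the step only if two of its draws lie in $S$, or if $v\in S$ and one of its first two draws lies in $S$.
So the size $s'$ of the next minority satisfies
\[
\E[s']\le3\sum_{v\in V}\pi_v^2+2\sum_{v\in S}\pi_v\le68d^{-1/6}s\le d^{-1/7}s.
\]
Apply Lemma~\ref{lem:drift} with $\Phi=s$.
The probability that the minority size stays in $[1,2\eta n]$ for $t:=\lceil14\log n/\log d\rceil$ further steps is at most $nd^{-t/7}\le1/n$.
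On the event from Phase~I, it can leave this interval during these steps only by becoming zero. \qed

\subsection{Proof of the symmetry breaking result (Proposition~\ref{prop:break})}
Again $\mu<1<\lambda$.
By \eqref{eq:upper}, a typical step satisfies $|x'|\le\frac{1+\mu}2\max\{|x|,\theta\}$.
So with probability $1-O(1/n)$, we have $|x|\le\theta$ at all times from some constant $t_1$ to $n$.
Put $\gamma:=(\lambda-1)/4$, and choose $\kappa\in(0,1/10]$ with $\kappa^2/2\le\gamma$.
It suffices to show that, from any configuration in the box
\[
B:=\{(x,y):|x|\le\theta,\ |y|\le\kappa\},
\]
the process leaves $B$ within $O(\log n)$ steps with probability at least $1-1/n$.

Let $z:=\sqrt n\,y$.
On $B$ we have $Y\ge\lambda-\kappa^2/2\ge1+3\gamma$, so Lemma~\ref{lem:step} gives
\begin{equation}\label{eq:mean}
|\E[z']|\ge(1+3\gamma)|z|-27/\sqrt p.
\end{equation}
On $B$ we also have $|\bar h_v|\le0.9$ for all $v$.
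By \ref{G2}, at least $n$ vertices have $|h_v|\le0.95$.
Such a vertex sees each opinion on at least $1/40$ of its neighbors, and so takes each opinion with probability at least $40^{-2}$.
Since $z'=\sum_v\sigma'_v/(2\sqrt n)$, it follows that
\begin{equation}\label{eq:var}
60^{-2}\le\Var[z']\le1.
\end{equation}
Fix a constant $L\ge27/(\gamma\sqrt p)$ so large that $\rho:=\frac1{1+\gamma}+\frac1{\gamma^2L^2}<1$, and define
\[
\Phi:=\frac{\sqrt n}{\max\{|z|,L\}}\in[1,n].
\]
We show that on $B$ this potential contracts in expectation.

\paragraph*{Case I: $|z|\ge L$.}
By \eqref{eq:mean}, $|\E[z']|\ge(1+2\gamma)|z|$.
Chebyshev's inequality and \eqref{eq:var} give $\Pr[|z'|<(1+\gamma)|z|]\le1/(\gamma z)^2$.
As $\Phi'/\Phi\le|z|/L$ always holds,
\[
\frac{\E[\Phi']}{\Phi}\le\frac1{1+\gamma}+\frac{|z|}L\cdot\frac1{\gamma^2z^2}\le\rho.
\]

\paragraph*{Case II: $|z|<L$.}
Now $\Phi$ has its largest possible value, so $\Phi'\le\Phi$.
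Let $\mathcal N$ be a standard normal variable and $\beta:=\frac12\Pr[\mathcal N\ge120L]$.
By \eqref{eq:var} and the Berry--Esseen inequality, each of the two events $\pm(z'-\E[z'])\ge2L$ has probability at least $2\beta-O(n^{-1/2})\ge\beta$.
One of them implies $|z'|\ge2L$, and hence $\Phi'\le\Phi/2$.
Thus $\E[\Phi']\le(1-\beta/2)\Phi$.

\medskip
By Lemma~\ref{lem:drift}, the process stays in $B$ for $t$ steps with probability at most $n\max\{\rho,1-\beta/2\}^t$.
This is at most $1/n$ for some $t=O(\log n)$. \qed

\section{Concluding remark}
The proof uses the graph only through \ref{G1}--\ref{G3}, so it applies to any sequence of graphs with these properties.
Property \ref{G2} implies property (P2) of~\cite[Definition~3.1]{SS19} for every Lipschitz function, and \ref{G3} takes over the role of their property (P3).

The latter change matters for the sparsest graphs.
Property (P3) gives a contraction factor of order $\sqrt{\log n/(np)}$ for a small minority, and hence $O(\log n/\log(np/\log n))$ steps.
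This is $O(\log n/\log(np))$ when $np\ge(\log n)^{1+\Omega(1)}$.
The factor $d^{-1/7}$ gives that bound in the whole range $p=\omega(\log n/n)$.

Like~\cite{SS19}, we do not treat the critical case $r=r^*$, or unbiased configurations when $p=o(1)$.
In the second case, the error term in \eqref{eq:mean} is larger than the random fluctuation of one step.

\appendix
\section{Tools}\label{sec:tools}

\begin{lemma}[Classical inequalities; see {\cite[Chapter~2]{BLM13}} and {\cite[Section~XVI.5]{Fel71}}]
Let $W$ be a sum of $m$ independent random variables, each taking values in an interval of length $\ell$, and let $t>0$.
\begin{enumerate}[label=(\roman*)]
\item \emph{(Hoeffding)} $\Pr[|W-\E[W]|\ge t]\le2\exp\bigl(-2t^2/(m\ell^2)\bigr)$.
\item \emph{(Bernstein)} $\Pr[|W-\E[W]|\ge t]\le2\exp\bigl(-t^2/(2\Var[W]+2\ell t/3)\bigr)$.
\item \emph{(Chernoff)} If the summands take values in $\{0,1\}$ and $t\ge\E[W]$, then $\Pr[W\ge t]\le(e\E[W]/t)^t$.
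\item \emph{(Berry--Esseen)} If $\Var[W]>0$, then the distribution function of $(W-\E[W])/\sqrt{\Var[W]}$ differs from the standard normal one by at most $6\ell/\sqrt{\Var[W]}$ at every point.
\end{enumerate}
\end{lemma}

The last lemma is the usual multiplicative drift bound~\cite{DJW12,DG13}.

\begin{lemma}[Multiplicative drift]\label{lem:drift}
Let $(\sigma^{(t)})_{t\ge0}$ be a finite Markov chain, $D$ a set of states, and $\Phi$ a nonnegative function on all states.
Suppose that $1\le\Phi(\sigma)\le n$ and $\E[\Phi(\sigma')]\le\rho\,\Phi(\sigma)$ for every $\sigma\in D$.
Then $\Pr[\sigma^{(0)},\dots,\sigma^{(t)}\in D]\le n\rho^t$.
\end{lemma}
\begin{proof}
Let $I_t$ be the indicator of this event.
Then
\[
\E[\Phi(\sigma^{(t+1)})I_{t+1}]\le\E[\Phi(\sigma^{(t+1)})I_t]\le\rho\E[\Phi(\sigma^{(t)})I_t].
\]
By induction, $\E[I_t]\le\E[\Phi(\sigma^{(t)})I_t]\le n\rho^t$.
\end{proof}

\end{document}
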